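\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Kk}{\mathbb K}
\newcommand{\up}[1]{\lceil #1/2\rceil}
\newcommand{\dn}[1]{\lfloor #1/2\rfloor}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\findim}{findim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\rank}{rank}
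\DeclareMathOperator{\Cyc}{Cyc}

\begin{document}

\title[Nakayama algebras with prescribed dimensions]{Nakayama Algebras with Prescribed Dominant and Global Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs $(d,g)$ which occur as the dominant and the global dimension of a Nakayama algebra of rank $n$. A pair with $1\leq d<g<\infty$ occurs for a cyclic algebra if and only if $\lceil d/2\rceil+\lceil g/2\rceil\leq n-1$, and for a linear algebra if and only if $\lceil d/2\rceil+g\leq n-1$. The cyclic case with $d=g$ is Sen's theorem on higher Auslander algebras. We also solve the problem when the defect is prescribed, and when the global dimension is infinite and $g$ is the finitistic dimension. In every case we count the algebras by closed generating functions.
\end{abstract}

\maketitle

\section{Introduction}

A finite dimensional algebra over a field $\Kk$ is a higher Auslander algebra in the sense of Iyama \cite{iyama} if its global dimension is finite and agrees with its dominant dimension. Madsen, Marczinzik and Zaimi \cite{mmz} asked for the \emph{spectrum} $\zeta(Q)$ of the oriented cycle $Q$ with $n$ vertices, that is, for the global dimensions of the higher Auslander algebras with quiver $Q$. Sen \cite{sen} answered the question:
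\begin{align}\label{senspec}
\zeta(Q)=\begin{cases}\{2,\ldots,2n-2\}\setminus\{n-1\}&\text{if $n$ is even,}\\ \{2,\ldots,2n-2\}\setminus\{2,n-1\}&\text{if $n$ is odd.}\end{cases}
\end{align}

In this paper we remove the assumption that the two dimensions agree. The \emph{joint spectrum} of a quiver $Q$ is
\begin{align*}
Z(Q)=\left\{(\domdim\Lambda,\gldim\Lambda)\ \middle|\ \Lambda=\Kk Q/I,\ I\text{ admissible},\ \gldim\Lambda<\infty\right\}.
\end{align*}
Its diagonal is $\zeta(Q)$.

\begin{problem}\label{problem}
Find $Z(Q)$ for the oriented cycle and for the linearly oriented quiver. How many algebras realize each pair?
\end{problem}

For a non-selfinjective Nakayama algebra of rank $n$, the number $2n-2$ bounds the global dimension when it is finite (Gustafson \cite{gus}) and also the dominant dimension (Marczinzik \cite{mar}). If the dominant dimension is at least $n$ and the global dimension is finite, then they are equal \cite{mmz}. After \cite{sen}, Ringel \cite{rin22} classified the concave linear Nakayama algebras which are higher Auslander algebras. Sen, Todorov and Zhu \cite{stz} described how the dominant dimension changes under syzygy filtration, and Shen \cite{shen25} gave resolution quiver criteria for the dominant dimension and for the minimal Auslander--Gorenstein property. To our knowledge, the pairs off the diagonal have not been determined. Our first result gives all of them.

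\begin{theorem}\label{main}
Let $Q$ be a cyclic or linear Nakayama quiver with $n\geq2$ vertices. Every $(d,g)\in Z(Q)$ satisfies $1\leq d\leq g$. For such a pair the following hold.
\begin{enumerate}[label=\roman*)]
\item Let $Q$ be cyclic. If $d<g$, then
\[(d,g)\in Z(Q)\iff \up d+\up g\leq n-1.\]
The pair $(g,g)$ lies in $Z(Q)$ if and only if $g$ lies in the set \eqref{senspec}.
\item Let $Q$ be linear. If $d<g$, then
\[(d,g)\in Z(Q)\iff \up d+g\leq n-1.\]
The pair $(g,g)$ lies in $Z(Q)$ if and only if $n=g+1$ or $n\geq g+\dn g+2$, except that it is missing when $g$ is even and $n=2g+2$, and when $g=2$ and $n$ is even.
\end{enumerate}
\end{theorem}

When the global dimension is infinite we use the finitistic dimension in its place. For a Gorenstein algebra this is the selfinjective dimension.

\begin{theorem}\label{maininf}
Consider the non-selfinjective cyclic Nakayama algebras of rank $n$ with infinite global dimension, dominant dimension $d$ and finitistic dimension $g$. They exist only if $1\leq d\leq g$. Assume this, and put $N=1+\up g$ if $d=g$ and $N=1+\up d+\up g$ if $d<g$.
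\begin{enumerate}[label=\roman*)]
\item There is a Gorenstein one if and only if $g$ is even and $n\geq N$.
\item If $d$ or $g$ is odd, there is a non-Gorenstein one if and only if $n\geq N$.
\item If $d$ and $g$ are even, there is a non-Gorenstein one if and only if $d<g$ and $n\geq d+g/2+2$.
\end{enumerate}
\end{theorem}

A monomial algebra of dominant dimension at least two is a Nakayama algebra \cite{marmon}. So for $d\geq2$ our results cover all connected monomial algebras. We do not treat non-monomial algebras.

Both theorems follow from finer statements which also prescribe the \emph{defect} $\defect\Lambda$, the number of indecomposable injective modules which are not projective. Our tool is a \emph{diagram}: a cyclic sequence of stems, each carrying a list of left trees and a list of right trees. Weights, twigs and covered stems are defined in \ref{defweights}.

\begin{customthm}{(A)}\label{thmA}
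Kupisch series of length $n$, up to rotation, are in bijection with pairs $(s,D)$, where $s\geq1$ is an integer and $D$ is a diagram with $n$ vertices. Let $\Lambda$ be the algebra of $(s,D)$.
\begin{enumerate}[label=\roman*)]
\item $\defect\Lambda$ is the number of leaves of $D$. If it is nonzero, then $\findim\Lambda$ is the largest weight of a tree and $\domdim\Lambda$ is the smallest weight of a twig.
\item $\gldim\Lambda<\infty$ if and only if $s=1$. If $s\geq2$, then $\Lambda$ is Gorenstein if and only if $D$ has no left tree.
\item If $s\geq 2$, then $\Lambda$ is cyclic. If $s=1$, the simple projective modules correspond to the uncovered stems of $D$.
\end{enumerate}
\end{customthm}

The \emph{type} of a non-selfinjective Nakayama algebra is the triple
\[(e,d,g)=(\defect\Lambda,\domdim\Lambda,\findim\Lambda).\]
We call a triple of positive integers \emph{admissible} if $d\leq g$, and $d=g$ in case $e=1$. Every type is admissible (Lemma \ref{admissible}). Throughout the paper we write $m=\dn d$ and
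\begin{align*}
\mu(e,d,g)&=\max\left\{e(m+1),\ 1+\up g+(e-1)\up d\right\},\\
\nu(e,d,g)&=\max\left\{e(m+1)+m,\ 1+g+(e-1)\up d\right\}.
\end{align*}

\begin{customthm}{(B)}\label{thmB}
Let $(e,d,g)$ be admissible.
\begin{enumerate}[label=\roman*)]
\item There is a cyclic Nakayama algebra of finite global dimension with rank $n$ and type $(e,d,g)$ if and only if
\[\mu(e,d,g)\leq n\leq (e-1)g+d.\]
\item There is a linear Nakayama algebra with rank $n$ and type $(e,d,g)$ if and only if
\[\nu(e,d,g)\leq n\leq (e-1)g+d+1.\]
\end{enumerate}
\end{customthm}

\begin{customthm}{(C)}\label{thmC}
Let $(e,d,g)$ be admissible, and consider the cyclic Nakayama algebras of infinite global dimension with rank $n$ and type $(e,d,g)$.
\begin{enumerate}[label=\roman*)]
\item There is a Gorenstein one if and only if $g$ is even and $n\geq\mu(e,d,g)$.
\item If $d$ or $g$ is odd, there is a non-Gorenstein one if and only if $n\geq\mu(e,d,g)$.
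\item If $d$ and $g$ are even, there is a non-Gorenstein one if and only if $d<g$, $e\geq3$ and $n\geq\max\{e(m+1),\ 2+g/2+(e-1)m\}$.
\end{enumerate}
\end{customthm}

In particular, every non-selfinjective Nakayama algebra of rank $n$ satisfies
\[\findim\Lambda+(\defect\Lambda-1)\domdim\Lambda\leq 2n-2.\]
This contains both Gustafson's bound and the inequality $\defect\Lambda\cdot\domdim\Lambda\leq 2n-2$ of \cite[Corollary 2.2]{mmz}.

For the second half of Problem \ref{problem}, fix $d\geq1$ and variables $z,\xi$. Put
\[\beta=\begin{cases}z&\text{if $d$ is odd,}\\ z+\xi z^{m+1}&\text{if $d$ is even,}\end{cases}\qquad \alpha=1+\beta-\xi z^{m+1}.\]
Define polynomials by $p_{-1}=p_0=1$ and, for $j\geq0$,
\begin{gather*}
p_{j+1}=\alpha p_j-\beta p_{j-1},\qquad q_j=p_j-\beta p_{j-1},\\
r_j=(1-z^m)q_j+z^m(1-z)p_j.
\end{gather*}
For a power series $R(z,\xi)$ with $R(0,\xi)=1$, let $\Cyc R=\sum_{j\geq1}\frac{\phi(j)}{j}\log R(z^j,\xi^j)$, where $\phi$ is Euler's function.

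\begin{customthm}{(D)}\label{thmD}
Let $g\geq d$, and put $k=g-2m$, $a=\up k$, $b=\dn k$. Consider the isomorphism classes of connected non-selfinjective Nakayama algebras with $\domdim\Lambda\geq d$ and $\findim\Lambda\leq g$. The sum of $z^{\rank\Lambda}\xi^{\defect\Lambda}$ equals
\begin{enumerate}[label=\roman*)]
\item $(1-z)(1-q_k/r_k)$ over the linear algebras,
\item $\Cyc\big((1-z)p_ap_b/r_k\big)$ over the cyclic algebras of finite global dimension,
\item $\Cyc\big((1-z)p_ap_b/q_k\big)$ over the algebras with any fixed value $s\geq2$, and $\Cyc\big((1-z)p_b/q_b\big)$ over the Gorenstein algebras among these.
\end{enumerate}
\end{customthm}

Taking differences in $d$ and in $g$ gives the exact number of algebras of each rank and type.

The diagrams build on earlier ideas. The function $f$ below is Gustafson's \cite{gus}, and its graph modulo $n$ is Ringel's resolution quiver \cite{rin13}. Our parent map gives the resolution quiver of the opposite algebra. Its relation to projective dimensions goes back to Madsen \cite{madsen} and Ringel \cite{rin21}. Theorem \ref{thmA} ii) is a form of Shen's criteria \cite{shen17}, and the formula for the dominant dimension is close to the criteria in \cite[Section 4]{shen25}. Kl\'asz, Marczinzik, Mellit, Rubey and Stump \cite{kmmrs} used ordered trees to count linear Nakayama algebras by global dimension; their count is the case $d=1$, $\xi=1$ of Theorem \ref{thmD} i). The feature we exploit is that the trees at different stems can be chosen independently, and that both dimensions can be read off one stem at a time. We prove Theorem \ref{thmA} in full, and we do not assume \eqref{senspec}.

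The paper is organized as follows. Notation is fixed in \ref{prelim}. Theorem \ref{thmA} is proved in Section \ref{secA}, Theorems \ref{thmB} and \ref{thmC} in Section \ref{secBC}, and Theorem \ref{thmD} in Section \ref{secD}. In Section \ref{secmain} we let the defect vary and obtain Theorems \ref{main} and \ref{maininf}. The appendix lists the numbers of algebras in ranks four and five.

\subsection{Preliminaries on Nakayama Algebras}\label{prelim}
A \emph{Kupisch series} of length $n$ is an $n$-periodic sequence $(c_x)_{x\in\Zz}$ of positive integers with $c_x\leq c_{x+1}+1$. Its algebra $\Lambda$, of rank $n$, is the path algebra of the oriented cycle on $\Zz/n$ modulo the paths of length $c_x$ starting at $x$. The algebra is \emph{cyclic} if no entry is $1$, and \emph{linear} if exactly one entry in each period is $1$. These are the connected Nakayama algebras, and two of them are isomorphic precisely when their Kupisch series differ by a rotation. The remaining series describe cyclically ordered products of linear algebras, the Nakayama cycles of \cite{sen}.

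Put $f(x)=x+c_x$. Kupisch series of length $n$ correspond to the nondecreasing maps $f:\Zz\to\Zz$ with $f(x)>x$ and $f(x+n)=f(x)+n$. Let $S_x$ be the simple module at $x$, with projective cover $P_x$ and injective envelope $I_x$. For $x\leq y\leq f(x)$, the symbol $[x,y)$ denotes both the set $\{x,\ldots,y-1\}$ and the quotient of $P_x$ with composition factors $S_x,\ldots,S_{y-1}$. Every indecomposable module has this form, and for $x<y\leq f(x)$ we have (see \cite[\S32]{af})
\begin{align}\label{basic}
\Omega[x,y)=[y,f(x)),\qquad [x,y)\text{ is injective}\iff f(x-1)<y.
\end{align}

The dominant dimension is left-right symmetric \cite{mueller}. So $\domdim\Lambda$ is the least $i\geq 0$ such that the minimal projective resolution of some injective module has a non-injective term in degree $i$. The finitistic dimension is the supremum of the finite projective dimensions of finitely generated modules. As in \cite{sen}, $\Lambda$ is called Gorenstein if all injective modules have finite projective dimension; for Nakayama algebras this agrees with the two-sided definition. Selfinjective algebras, including the semisimple ones, have defect $0$, finitistic dimension $0$ and infinite dominant dimension.

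\section{Proof of Theorem \ref{thmA}}\label{secA}

\subsection{The diagram of a Kupisch series}
By a \emph{tree} we mean a finite rooted tree in which the children of each vertex are ordered from left to right. The root has depth $1$, and the height of a tree is the largest depth of a vertex.

\begin{definition}
A \emph{diagram} $D$ consists of an integer $L\geq1$ and \emph{stems} $\sigma_t$, $t\in\Zz/L$, each carrying a finite list of \emph{left trees} and a finite list of \emph{right trees}. The lists may be empty. Diagrams which differ by a rotation of $\Zz/L$ are identified. The vertices of $D$ are the stems and the vertices of the trees, and the leaves of $D$ are the leaves of the trees.

For $s\geq1$, the forest $V(s,D)$ has stems $\sigma_t$ for all $t\in\Zz$, with the trees repeated periodically. The children of $\sigma_t$ are, in order, the roots of its left trees, the stem $\sigma_{t+s}$, and the roots of its right trees.
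\end{definition}

Thus the root of a tree always has a sibling, and it is a last child exactly when the tree is the last right tree of its stem. So the following notions do not depend on $s$.

\begin{definition}\label{defweights}
\begin{enumerate}[label=\roman*)]
\item A tree $T$ of height $h$ has \emph{weight} $w(T)=2h-1$ if it is a left tree, and $w(T)=2h$ if it is a right tree.
\item Starting from a leaf, go up until the first vertex $v$ which has a sibling; this may be the leaf itself. The path from $v$ to the leaf is a \emph{twig} with \emph{top} $v$. A twig with $\ell$ vertices has \emph{weight} $2\ell$ if its top is a last child, and $2\ell-1$ otherwise.
\item A tree of weight $w$ at $\sigma_t$ \emph{covers} the stems $\sigma_{t+1},\ldots,\sigma_{t+\dn w}$.
\end{enumerate}
\end{definition}

A twig lies inside a tree, and each of its vertices has at most one child. Hence different twigs are disjoint.

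Now fix a Kupisch series. We make $\Zz$ into a forest by declaring that the \emph{children} of $x$ are the elements of $[f(x),f(x+1))$, in their natural order. Every integer $y$ has a unique parent $\pi(y)$, and
\begin{align}\label{adjoint}
y<f(x)\iff \pi(y)<x.
\end{align}
The map $\pi$ is nondecreasing, commutes with translation by $n$, and satisfies $\pi(y)<y$. The descendants of an interval $[x,y)$ in the $j$th generation form the interval $[f^j(x),f^j(y))$. For a nonempty interval $X$, let $h(X)\leq\infty$ be the least $j$ for which this generation is empty. It is the maximum of the numbers $h(x):=h(\{x\})$ for $x\in X$. We call $x$ a \emph{stem} if $h(x)=\infty$.

\begin{lemma}\label{stems}
Every integer has a stem among its ancestors. Number the stems increasingly as $\sigma_t$, $t\in\Zz$. There are $L,s\geq1$ with $\sigma_{t+L}=\sigma_t+n$ and $\pi(\sigma_{t+s})=\sigma_t$ for all $t$. Every interval $[x,f(x))$ contains exactly $s$ stems.
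\end{lemma}
\begin{proof}
The set of stems is $\Sigma=\bigcap_j\pi^j(\Zz)$. The sets $\pi^j(\Zz)$ form a decreasing chain of nonempty unions of residue classes modulo $n$, so $\pi^j(\Zz)=\Sigma$ for large $j$. This gives the first claim and the existence of $L$. It also shows that $\pi(\Sigma)=\Sigma$, so $\pi$ permutes the residue classes in $\Sigma$. Therefore $\pi$ is an increasing bijection of $\Sigma$. It is then a shift $\sigma_{t+s}\mapsto\sigma_t$, and $s\geq1$ because $\pi(y)<y$. Finally, let $\sigma_t$ be the first stem with $\sigma_t\geq x$. By \eqref{adjoint}, $\sigma_{t'}<f(x)$ holds if and only if $t'-s<t$.
\end{proof}

Each stem has exactly one child which is a stem. Every other child of a stem is the root of a finite tree, lying to the left or to the right of that child. This defines a diagram $D$ with $n$ vertices and identifies the forest $\Zz$ with $V(s,D)$.

\begin{proposition}\label{bijection}
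This construction is a bijection from Kupisch series of length $n$, up to rotation, to pairs $(s,D)$ where $s\geq1$ and $D$ has $n$ vertices.
\end{proposition}
\begin{proof}
Take any pair $(s,D)$, and let $\pi$ be the parent map of $V=V(s,D)$. Choose $H\geq1$ at least as large as the height of every tree, and put
\[V_t=\{v\in V\mid \pi^H(v)=\sigma_{t-Hs}\}.\]
These sets are finite and partition $V$. Moreover $\sigma_t\in V_t$ and $\pi(V_t)\subseteq V_{t-s}$. Two distinct elements $u,v\in V_t$ have ancestors $\pi^j(u),\pi^j(v)$, with $0\leq j<H$, which are distinct siblings. We order $u$ and $v$ as these siblings are ordered. This is the lexicographic order on paths from $\sigma_{t-Hs}$, so it is a total order on $V_t$. We extend it to $V$ by placing $V_t$ before $V_{t+1}$.

With this order $V$ is isomorphic to $\Zz$, uniquely up to translation. The map $\pi$ is nondecreasing and $\pi(v)<v$. The shift $t\mapsto t+L$ induces an order automorphism of $V$ which commutes with $\pi$, moves each vertex forward and has $n$ orbits. So it is translation by $n$. Hence $f(x)=\min\{y\mid\pi(y)\geq x\}$ defines a Kupisch series of length $n$, whose pair is $(s,D)$.

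Conversely, a total order on $V$ in which the stems increase, siblings have their given order and $\pi$ is nondecreasing must be the order above, because $\pi^j(u)<\pi^j(v)$ forces $u<v$. So $(s,D)$ determines the Kupisch series up to rotation.
\end{proof}

\subsection{Homological dimensions}

\begin{lemma}\label{pd}
Let $x<y<f(x)$, $X=[x,y)$ and $Y=[y,f(x))$. Then
\[\pdim X=\min\{2h(X)-1,\ 2h(Y)\},\]
and at least one of $h(X)$, $h(Y)$ is infinite.
\end{lemma}
\begin{proof}
By \eqref{basic}, the syzygies of $X$ up to and including the first zero one are $\Omega^{2j}X=[f^j(x),f^j(y))$ and $\Omega^{2j+1}X=[f^j(y),f^{j+1}(x))$. The first empty interval in this list has index $\min\{2h(X),2h(Y)+1\}$. The last claim holds because $X\cup Y$ contains a stem.
\end{proof}

By \eqref{basic} and \eqref{adjoint}, the injective envelope of $S_u$ is $I_u=[\pi(u)+1,u+1)$, and
\begin{align}\label{omegaI}
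\Omega I_u=\{\text{the siblings to the right of }u\}.
\end{align}
In particular, $I_u$ is projective if and only if $u$ is a last child. Also, $P_{x+1}$ is not injective if and only if $f(x)=f(x+1)$, that is, $x$ is a leaf. The non-injective indecomposable projectives and the non-projective indecomposable injectives are equal in number. So $\defect\Lambda$ is the number of leaves of $D$.

\begin{proposition}\label{findim}
Part ii) of Theorem \ref{thmA} holds. If $D$ has a tree, then $\findim\Lambda$ is the largest weight $g$ of a tree.
\end{proposition}
\begin{proof}
Keep the notation of Lemma \ref{pd}. The module $X$ has finite projective dimension exactly when one of $X,Y$ contains no stem, and together they contain $s$ stems. So $s=1$ implies $\gldim\Lambda<\infty$. If $s\geq2$, the simple module at a stem has infinite projective dimension.

By \eqref{omegaI}, $\Omega I_u$ contains a stem exactly when $u$ is the root of a left tree. In that case it contains one stem, and $I_u$ contains $s-1$ stems. This gives the Gorenstein criterion.

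If $X$ contains no stem, then $\pdim X=2h(X)-1\leq g$. Suppose that $Y$ contains no stem. Since $Y$ ends just before a value of $f$, it contains with each vertex all siblings to its right. So $Y$ contains no root of a left tree. Every other vertex $v$ of a tree satisfies $2h(v)\leq g$, whence $\pdim X=2h(Y)\leq g$.

Finally, let $v$ be the root of a tree of weight $g$. For a left tree, $\pdim S_v=2h(v)-1=g$. For a right tree, $\Omega I_{v-1}$ contains $v$ and no stem, so $g\leq\pdim I_{v-1}<\infty$.
\end{proof}

\begin{proposition}\label{domdim}
If $D$ has a tree, then $\domdim\Lambda$ is the smallest weight of a twig.
\end{proposition}
\begin{proof}
Let $\rho(v)\leq\infty$ be the number of vertices on the path which starts at $v$ and passes to the last child until it reaches a leaf.

Suppose that $u$ is not a last child, and let $v$ be the last child of $\pi(u)$. Put $x_0=\pi(u)+1$, $x_1=u+1$ and $x_{i+2}=f(x_i)$. For $i\leq\pdim I_u$, the term of degree $i$ in the minimal projective resolution of $I_u$ is $P_{x_i}$. If this resolution is finite, its last term is not injective, by minimality. So the first non-injective term appears in the least degree $i$ for which $x_i-1$ is a leaf. If $x_i-1$ is not a leaf, its last child is $x_{i+2}-1$. Since $x_1-1=u$ and $x_2-1=v$, this least degree is
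\[\min\{2\rho(u)-1,\ 2\rho(v)\}.\]

For a vertex $v$ which has a sibling, put $\kappa(v)=2\rho(v)$ if $v$ is a last child and $\kappa(v)=2\rho(v)-1$ otherwise. We have shown that $\domdim\Lambda=\min_v\kappa(v)$. The weight of a twig with top $v$ is $\kappa(v)$. Conversely, let $\kappa(v)$ be finite, and consider the leaf at the end of the path defining $\rho(v)$. Its twig either has top $v$, or has fewer than $\rho(v)$ vertices. In both cases its weight is at most $\kappa(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
It remains to prove iii). If $c_x=1$, then Lemma \ref{stems} shows that $s=1$ and that $x$ is a stem. So let $s=1$, and use the sets $V_t$ from the proof of Proposition \ref{bijection}. The set $V_t$ consists of $\sigma_t$ and, for each $j\geq1$, the vertices of depth $j$ in the trees at $\sigma_{t-j}$. Those in left trees precede $\sigma_t$, and those in right trees follow it.

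By \eqref{adjoint}, the radical of $P_{\sigma_t}$ is the set of $v>\sigma_t$ with $\pi(v)<\sigma_t$. It consists of the vertices of $V_t$ after $\sigma_t$, and the children of the vertices of $V_t$ before $\sigma_t$. So it is nonzero if and only if, for some $j\geq1$, the stem $\sigma_{t-j}$ carries a right tree of height at least $j$ or a left tree of height at least $j+1$. This says that $\sigma_t$ is covered.
\end{proof}

\begin{example}
Let $(c_0,\ldots,c_4)=(3,2,3,2,2)$. The vertex $1$ has children $3,4$, the vertex $3$ has the child $5$, the vertex $4$ has children $6,7$, and $0,2$ are leaves. The stems are congruent to $1$ or $4$ modulo $5$, and $s=1$. The stem $1$ carries the left tree $\{3,5\}$, and the stem $4$ carries the right tree $\{7\}$. Both trees are twigs, with weights $3$ and $2$. So the type is $(2,2,3)$.
\end{example}

\section{Proofs of Theorems \ref{thmB}, \ref{thmC}}\label{secBC}

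A diagram with at least one tree has \emph{type} $(e,d,g)$ if it has $e$ leaves, smallest twig weight $d$ and largest tree weight $g$. By Theorem \ref{thmA}, this is the type of the algebra of $(s,D)$ for every $s$. Cyclic algebras of finite global dimension correspond to diagrams with no uncovered stem. Linear algebras correspond to diagrams with exactly one.

\subsection{Bounds for the rank}
In this subsection $D$ is a diagram of type $(e,d,g)$ with $n$ vertices and $L$ stems. Every twig has at least $\up d$ vertices. If its top is not a last child, it has at least $m+1$ vertices.

\begin{lemma}\label{admissible}
Every tree has weight at least $d$, and $(e,d,g)$ is admissible.
\end{lemma}
\begin{proof}
A twig in a tree of height $h$ has weight at most $2h$. Equality requires that its top is the root and is a last child, which cannot happen in a left tree. So the weight of a tree is at least the weight of each of its twigs. If $e=1$, the only tree is a twig, and its two weights agree.
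\end{proof}

\begin{lemma}\label{lower}
\begin{enumerate}[label=\roman*)]
\item $n\geq\mu(e,d,g)$.
\item If some stem is uncovered, then $n\geq\nu(e,d,g)$.
\item If $d$ and $g$ are even and $D$ has a left tree, then $d<g$, $e\geq3$ and $n\geq2+g/2+(e-1)m$.
\end{enumerate}
\end{lemma}
\begin{proof}
We count vertices in two ways. First, enlarge each twig whose top is a last child by adding the parent of its top. These parents are distinct, and they lie on no twig because each has at least two children. We obtain $e$ disjoint sets, each with at least $m+1$ vertices. A stem without trees belongs to none of them. If there are $L_0$ such stems, then
\begin{align}\label{count1}
n\geq e(m+1)+L_0.
\end{align}
Second, take a longest path from the root to a leaf in a tree of weight $g$. It has $\up g$ vertices and is disjoint from the twigs of the other $e-1$ leaves. So
\begin{align}\label{count2}
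n\geq L+\up g+(e-1)\up d.
\end{align}
As $L\geq1$, this proves i).

Let $\sigma_t$ be uncovered. By Lemma \ref{admissible}, the stems $\sigma_{t-1},\ldots,\sigma_{t-m}$ carry no trees. They are distinct, since some stem does carry a tree. Hence $L_0\geq m$. A tree of weight $g$ covers the next $\dn g$ stems but not all stems, so $L\geq\dn g+1$. This proves ii).

In iii), a left tree has odd weight between $d$ and $g$. Thus $d<g$, and a tree of weight $g$ is a right tree. If $e=2$, these two are the only trees, and each is a twig of weight greater than $d$, which is impossible. Finally, the twig of the leftmost leaf of a left tree has a top which is not a last child. It has at least $m+1=\up d+1$ vertices, which improves \eqref{count2} by one.
\end{proof}

\begin{lemma}\label{upper}
If $D$ has $U$ uncovered stems, then $n\leq(e-1)g+d+U$.
\end{lemma}
\begin{proof}
For a tree $T$ put $\theta(T)=|T|+\lfloor w(T)/2\rfloor$. Since $T$ covers at most $\lfloor w(T)/2\rfloor$ stems,
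\begin{align}\label{count3}
n-U\leq\sum_T\theta(T),
\end{align}
and the inequality is strict if two trees cover the same stem. A tree with $j$ leaves is the union of $j$ paths from its root, so $|T|\leq j\up g$ and $\theta(T)\leq jg$.

Let $T_0$ be a tree containing a twig of weight $d$. If $T_0$ has $j\geq2$ leaves, it is the union of this twig and $j-1$ paths from the root. Then $|T_0|\leq\up d+(j-1)\up g$, so $\theta(T_0)\leq(j-1)g+d$, and we are done. If $T_0$ has one leaf, then $\theta(T_0)=w(T_0)$. This number is $d$, unless $T_0$ is a right tree followed by another right tree at the same stem $\sigma_t$. In that case $w(T_0)=d+1$, but both trees cover $\sigma_{t+1}$, so \eqref{count3} is strict.
\end{proof}

\subsection{Constructions}
Fix an admissible triple $(e,d,g)$. A \emph{path of weight $w$} is a tree with $\up w$ vertices and one leaf, used as a left tree if $w$ is odd and as a right tree if $w$ is even.

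\begin{lemma}\label{paths}
There is a diagram of type $(e,d,g)$ with $n$ vertices and
\begin{enumerate}[label=\roman*)]
\item no uncovered stem, if $(e-1)(m+1)+\up g+1\leq n\leq(e-1)g+d$;
\item exactly one uncovered stem, if $(e-1)(m+1)+g+1\leq n\leq(e-1)g+d+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In i) the range is empty for $g=1$, so there we assume $g\geq2$. The bounds on $n$ allow us to write $n=n_1+\cdots+n_e$ subject to the following conditions. In case i), $\up g+1\leq n_e\leq g$, and in case ii), $n_e=g+1$. If $e\geq2$, then $m+1\leq n_1\leq d$, and $m+1\leq n_i\leq g$ for $1<i<e$.

Put $w_e=g$ and $w_i=\max\{d,n_i\}$ for $i<e$. Then $w_1=d\leq w_i\leq g$. Let $\delta_i=n_i-\up{w_i}$. We have $\delta_i\geq0$, and $\delta_i\geq1$ if $w_i$ is even or $i=e$. Put $t_i=\delta_1+\cdots+\delta_{i-1}$ and $L=t_{e+1}\geq1$. Take $L$ stems, and attach a path of weight $w_i$ at $\sigma_{t_i}$ for $1\leq i\leq e$. The diagram has $n$ vertices. The numbers $t_i$ with $w_i$ even are distinct and lie in $[0,L)$, so no stem carries two right trees. Hence the $i$th path is a twig of weight $w_i$, and the type is $(e,d,g)$.

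If $n_i\leq w_i$, then $\delta_i\leq\dn{w_i}$, so the $i$th path covers $\sigma_{t_i+1},\ldots,\sigma_{t_{i+1}}$. In case i) this holds for all $i$, and all stems are covered. In case ii) it holds for $i<e$, and the last path covers $\sigma_{t_e+1},\ldots,\sigma_{L-1}$. Since $t_i+\dn{w_i}\leq t_e+\dn g=L-1$ for all $i$, the stem $\sigma_0$ is uncovered.
\end{proof}

\begin{lemma}\label{grafts}
Let $d=2m<g$. There is a diagram of type $(e,d,g)$ with $n$ vertices and
\begin{enumerate}[label=\roman*)]
\item no uncovered stem, if $\mu(e,d,g)\leq n\leq(e-1)(m+1)+\up g$;
\item exactly one uncovered stem, if $\nu(e,d,g)\leq n\leq(e-1)(m+1)+g+1$.
\end{enumerate}
The diagram can be chosen so that it has a left tree if and only if $g$ is odd.
\end{lemma}
\begin{proof}
Here $e\geq2$. Put $h=\up g\geq m+1$ and $h'=\dn g\geq m$. Start with $L$ stems and a path of weight $g$ at $\sigma_0$, which we call the trunk. A \emph{site} is a stem or one of the first $h-m-1$ vertices of the trunk. To \emph{graft} at a site is to attach a path with $m$ vertices, whose root becomes the last child of the site.

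Graft at $e-1$ distinct sites. Each graft is a twig of weight $d$, and a graft at a stem is a right tree of weight $d$. The tree containing the trunk still has height $h$, and the twig at the end of the trunk has at least $m+1$ vertices. So the diagram has type $(e,d,g)$, it has a left tree exactly when $g$ is odd, and
\[n=L+h+(e-1)m.\]

For i), let $\max\{1,e-h+m\}\leq L\leq e-1$. Graft at all stems and at $e-1-L\leq h-m-1$ sites of the trunk. Every stem is covered by the graft at the preceding stem. As $L$ varies, $n$ takes exactly the values in i).

For ii), let $L=h'+1+i$ with $\max\{0,e-1-(g-d)\}\leq i\leq e-1$. Graft at the $i$ stems $\sigma_{h'-m+1},\ldots,\sigma_{h'-m+i}$. Choose the other $e-1-i$ sites among $\sigma_0,\ldots,\sigma_{h'-m}$ and the sites of the trunk. This is possible because there are $(h'-m+1)+(h-m-1)=g-d$ of them. The covered stems are exactly $\sigma_1,\ldots,\sigma_{L-1}$. As $i$ varies, $n=g+1+(e-1)m+i$ takes exactly the values in ii).
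\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The inequalities are necessary by Lemmas \ref{lower} and \ref{upper}. If $d$ is odd or $d=g$, the lower bounds in Lemma \ref{paths} equal $\mu(e,d,g)$ and $\nu(e,d,g)$. Otherwise Lemma \ref{grafts} supplies the remaining ranks. Take $s=1$ and apply Theorem \ref{thmA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Here $s\geq2$, and the algebra is Gorenstein exactly when there is no left tree. In that case all trees have even weight. So the conditions are necessary by Lemma \ref{lower}.

For the converse take $s=2$, so that there is no condition on covering. Inserting a stem without trees increases $n$ by one and preserves the type. So it suffices to realize the smallest allowed $n$.

i) Let $g$ be even. For $d=g$, take $e$ stems, each with one path of weight $g$. For even $d<g$, use Lemma \ref{grafts} i). For odd $d$, take one stem whose right trees are $e-1\geq1$ paths with $m+1$ vertices, followed by a path with $g/2\geq m+1$ vertices. Each of these diagrams has type $(e,d,g)$, has $\mu(e,d,g)$ vertices and has no left tree.

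ii) For odd $d$, take one stem with $e-1$ paths of weight $d$ and one path of weight $g$. For even $d$ and odd $g$, use Lemma \ref{grafts} i). These diagrams have type $(e,d,g)$, have $\mu(e,d,g)$ vertices and have a left tree.

iii) Take the diagram from i) of type $(e-1,d,g)$, and add a path of weight $d+1<g$ at any stem. This path is a left tree, and the new type is $(e,d,g)$. The number of vertices is
\[\mu(e-1,d,g)+m+1=\max\{e(m+1),\ 2+g/2+(e-1)m\}.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thmD}}\label{secD}

Fix $d$. In all series, $z$ marks vertices and $\xi$ marks leaves. We only count objects all of whose twigs have weight at least $d$.

\begin{lemma}\label{stemseries}
For $j\geq0$, the series of a single stem with trees of weight at most $2m+j$ is
\[W_j=\beta\,\frac{p_{\up j-1}}{p_{\up j}}\cdot\frac{p_{\dn j-1}}{p_{\dn j}}.\]
If left trees are forbidden, the series is $\beta p_{\dn j-1}/p_{\dn j}$.
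\end{lemma}
\begin{proof}
For $h\geq m$, let $A_h$ and $B_h$ count the allowed trees of height at most $h$ whose root has a sibling. In $A_h$ the root is not a last child, and in $B_h$ it is. The position of the root matters only for trees with one leaf. Such a tree needs at least $m+1$ vertices in $A_h$ and at least $\up d$ vertices in $B_h$. Therefore
\[z(1+B_h-A_h)=\beta.\]
Looking at the twig of the leftmost leaf, we see that $A_m=0$.

A tree counted by $A_{h+1}$ is of exactly one of three kinds. It is the path with $m+1$ vertices; or its root has one child, whose subtree is counted by $A_h$; or its root has at least two children. Hence
\[A_{h+1}=\xi z^{m+1}+zA_h+\frac{zA_hB_h}{1-A_h}=\xi z^{m+1}+\frac{\beta A_h}{1-A_h}.\]
This reads $1-A_{h+1}=\alpha-\beta/(1-A_h)$. By induction, $1-A_{m+i}=p_i/p_{i-1}$ for $i\geq0$.

The left trees of the stem have height at most $h=m+\up j$, and their list contributes $1/(1-A_h)$. The right trees have height at most $h'=m+\dn j$. Together with the stem, their list contributes
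\[z\Big(1+\frac{B_{h'}}{1-A_{h'}}\Big)=\frac{\beta}{1-A_{h'}}.\qedhere\]
\end{proof}

Let $\tilde p_j$ satisfy the same recurrence as $p_j$, with $\tilde p_{-1}=0$ and $\tilde p_0=1$.

\begin{lemma}\label{identities}
For $i,j\geq0$ we have
\begin{gather*}
p_ip_j-\beta p_{i-1}p_{j-1}=q_{i+j},\qquad p_i\tilde p_j-\beta p_{i-1}\tilde p_{j-1}=p_{i+j},\\
\tilde p_jp_{j-1}-\tilde p_{j-1}p_j=\beta^j.
\end{gather*}
\end{lemma}
\begin{proof}
All three hold for $j=0$. By the recurrence, the first two left hand sides have the same value at $(i,j+1)$ and at $(i+1,j)$. The third is multiplied by $\beta$ when $j$ increases by one.
\end{proof}

With $k,a,b$ as in Theorem \ref{thmD}, the first identity gives
\begin{align}\label{geom}
\frac1{1-W_k}=\frac{p_ap_b}{q_k}.
\end{align}
Let $F$ be the series counting finite sequences of linear Nakayama algebras of dominant dimension at least $d$ and global dimension at most $g$. The empty sequence is included, and so are terms of rank one.

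\begin{proposition}\label{sequences}
$F=r_k/\big((1-z)q_k\big)$.
\end{proposition}
\begin{proof}
A nonempty sequence is the same as a Kupisch series with a marked entry $1$. Its algebra is the product of the terms, and it satisfies the two bounds if and only if every term does. By Theorem \ref{thmA}, we are counting diagrams with a marked uncovered stem, in which twigs have weight at least $d$ and trees have weight at most $g$.

Call the marked stem $\sigma_L=\sigma_0$. It is uncovered if and only if, for $0\leq i<L$, the trees at $\sigma_{L-1-i}$ have weight at most $2i+1$. For $i<m$ there are no such trees, by Lemma \ref{admissible}. Therefore
\[F=\frac{1-z^m}{1-z}+z^mG,\qquad\text{where}\quad G=\sum_{l\geq0}\ \prod_{i=0}^{l-1}W_{\min\{2i+1,k\}}.\]
The minimum is $2i+1$ for $i<b$, and $k$ for $i\geq b$. Since $W_{2i+1}=\beta p_{i-1}/p_{i+1}$, the product for $l\leq b$ is
\[\frac{\beta^l}{p_{l-1}p_l}=\frac{\tilde p_l}{p_l}-\frac{\tilde p_{l-1}}{p_{l-1}},\]
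by Lemma \ref{identities}. So the terms with $l<b$ telescope, and the terms with $l\geq b$ form a geometric series with ratio $W_k$. By \eqref{geom},
\[G=\frac{\tilde p_{b-1}}{p_{b-1}}+\frac{\beta^b}{p_{b-1}p_b}\cdot\frac{p_ap_b}{q_k}=\frac{\tilde p_{b-1}q_k+\beta^bp_a}{p_{b-1}q_k}.\]
By Lemma \ref{identities}, the numerator equals
\begin{multline*}
\tilde p_{b-1}(p_ap_b-\beta p_{a-1}p_{b-1})+(\tilde p_bp_{b-1}-\tilde p_{b-1}p_b)p_a\\
=p_{b-1}(p_a\tilde p_b-\beta p_{a-1}\tilde p_{b-1})=p_{b-1}p_k.
\end{multline*}
Thus $G=p_k/q_k$, and the claim follows from the definition of $r_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
The linear algebras are counted by $1-1/F$. Subtracting $z$ for the algebra $\Kk$ gives i).

If a series $W$ counts a class of objects of positive size, then $\Cyc(1/(1-W))$ counts their nonempty sequences up to rotation \cite[Theorem I.1]{fs}. So, by Theorem \ref{thmA} and \eqref{geom}, the Kupisch series with a fixed value of $s$ which satisfy the two bounds are counted up to rotation by $\Cyc(p_ap_b/q_k)$.

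For $s=1$ we remove the series with an entry $1$. They are the cyclic sequences of linear algebras, and are counted by $\Cyc F$. Since $\Cyc$ turns quotients into differences, we get ii). For $s\geq2$ we remove the selfinjective algebras. They are the diagrams without trees, and are counted by $\Cyc(1/(1-z))$. This gives the first formula in iii). For the second, replace $W_k$ by $\beta p_{b-1}/p_b$, as in Lemma \ref{stemseries}.
\end{proof}

\subsection{Examples for Theorem \ref{thmD}}

\begin{example}
Let $d=1$ and $\xi=1$. Then $p_{j+1}=p_j-zp_{j-1}$, and the series in i) is $z(p_{g-1}/p_g-1)$. The quotient $p_{g-1}/p_g$ is the classical series of Dyck paths of height at most $g$. So we recover the equidistribution of global dimension and height \cite[Theorem 1.1]{kmmrs}.
\end{example}

\begin{example}
Let $d=2$ and $g=3$. Then $p_1=1-\xi z^2$, $q_1=1-z-2\xi z^2$ and $r_1=(1-z)(1-2\xi z^2-\xi z^3)$. The linear algebras are counted by
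\[\frac{\xi z^3+\xi z^4}{1-2\xi z^2-\xi z^3}=\xi z^3+\xi z^4+2\xi^2z^5+\cdots.\]
The terms shown come from $(2,2,1)$, $(2,2,2,1)$, $(2,3,2,2,1)$ and $(3,3,3,2,1)$. The cyclic algebras of finite global dimension are counted by
\[\Cyc\frac{1-\xi z^2}{1-2\xi z^2-\xi z^3}=\xi z^2+\xi z^3+2\xi^2z^4+2\xi^2z^5+\cdots.\]
The terms shown come from $(3,2)$, $(3,2,2)$, $(3,2,3,2)$, $(5,4,3,3)$, $(3,2,3,2,2)$ and $(5,4,3,3,3)$.
\end{example}

\section{Dominant and Global Dimensions}\label{secmain}

We now fix $1\leq d\leq g$ and take the union over $e$ of the sets of ranks in Theorems \ref{thmB} and \ref{thmC}. Write $\mu(e)$ and $\nu(e)$ for $\mu(e,d,g)$ and $\nu(e,d,g)$. Both are strictly increasing in $e$.

\begin{lemma}\label{nogaps}
Let $d<g$. Then $\mu(2)=1+\up d+\up g$ and $\nu(2)=1+\up d+g$. For all $e\geq2$,
\[\mu(e+1)\leq(e-1)g+d+1,\qquad \nu(e+1)\leq(e-1)g+d+2.\]
\end{lemma}
\begin{proof}
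The values at $2$ follow from $g\geq2m+1$. When $e$ increases by one, $\mu$ and $\nu$ increase by at most $m+1\leq g$. So it suffices to prove the inequalities for $e=2$. For $\mu(3)$ we have
\[3(m+1)\leq2d+2\leq g+d+1,\qquad 1+\up g+2\up d\leq g+d+1,\]
where the second estimate uses $g\geq2$. For $\nu(3)$ we have $4m+3\leq2d+3\leq g+d+2$ and $1+g+2\up d\leq g+d+2$.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{maininf}}

\begin{proof}[Proof of Theorem \ref{main}]
The algebras in question are not selfinjective, so $1\leq d\leq g$ by Lemma \ref{admissible}.

Let $d<g$. The admissible defects are all $e\geq2$. By Theorem \ref{thmB}, a cyclic algebra has rank $n\geq\mu(2)$. Conversely, let $n\geq\mu(2)$, and choose the largest $e$ with $\mu(e)\leq n$. Lemma \ref{nogaps} gives $n\leq\mu(e+1)-1\leq(e-1)g+d$, so Theorem \ref{thmB} provides the algebra. The same argument with $\nu$ settles the linear case.

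Let $d=g$, so that every $e\geq1$ is admissible. In the cyclic case the ranks of defect $e$ are given by
\[e(m+1)+g-2m\leq n\leq eg.\]
For $g=1$ there are none. For $g\geq2$ the first interval is $\up g+1\leq n\leq g$, and its lower bound is equivalent to $g\leq2n-2$. The number of integers between the intervals for $e$ and $e+1$ is $1-(e-1)(\up g-1)$ if this is positive, and zero otherwise. So for $g\geq3$ the only missing rank is $g+1$, while for $g=2$ exactly the odd ranks are missing. This is \eqref{senspec}.

In the linear case the ranks of defect $e$ are given by
\[g+1+(e-1)(m+1)\leq n\leq eg+1.\]
The first interval is $\{g+1\}$, and the second is $g+m+2\leq n\leq2g+1$. The number of integers between the intervals for $e$ and $e+1$ is $m-(e-1)(\up g-1)$ if this is positive, and zero otherwise. For odd $g$ there is no gap after the second interval. For even $g\geq4$ the only further missing rank is $2g+2$. For $g=2$ exactly the even ranks are missing.
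\end{proof}

\begin{proof}[Proof of Theorem \ref{maininf}]
Again $1\leq d\leq g$ by Lemma \ref{admissible}. The lower bounds in Theorem \ref{thmC} increase with $e$, so only the smallest allowed defect matters. In i) and ii) it is $1$ if $d=g$ and $2$ if $d<g$, and the corresponding value of $\mu$ is $N$. In iii) it is $3$. As $g/2\geq m+1$, the bound is then
\[\max\{3m+3,\ 2+g/2+2m\}=d+g/2+2.\qedhere\]
\end{proof}

\section{Appendix}

The tables give the numbers of cyclic Nakayama algebras of ranks four and five with dominant dimension $d\leq 4$ and finite global dimension $g$. The only other algebras are one with $d=g$ for each $5\leq g\leq 2n-2$. The totals are $15$ and $52$. The three zeros are the exceptions in \eqref{senspec}.

\begin{center}
\begin{tabular}{c|ccc}
$n=4$&$g=2$&$3$&$4$\\\hline
$d=1$&3&3&3\\
$2$&1&1&1\\
$3$&&0&\\
$4$&&&1
\end{tabular}
\qquad
\begin{tabular}{c|ccccc}
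$n=5$&$g=2$&$3$&$4$&$5$&$6$\\\hline
$d=1$&6&10&14&4&4\\
$2$&0&1&2&2&2\\
$3$&&1&2&&\\
$4$&&&0&&
\end{tabular}
\end{center}

\begin{thebibliography}{KMMRS25}

\bibitem[AF92]{af}
F. W. Anderson, K. R. Fuller.
\newblock Rings and Categories of Modules, second edition.
\newblock {\em Graduate Texts in Mathematics 13, Springer, 1992}.

\bibitem[FS09]{fs}
P. Flajolet, R. Sedgewick.
\newblock Analytic Combinatorics.
\newblock {\em Cambridge University Press, 2009}.

\bibitem[Gus85]{gus}
W. H. Gustafson.
\newblock Global dimension in serial rings.
\newblock {\em Journal of Algebra 97, 14--16, 1985}.

\bibitem[Iya07]{iyama}
O. Iyama.
\newblock Auslander correspondence.
\newblock {\em Advances in Mathematics 210, 51--82, 2007}.

\bibitem[KMMRS25]{kmmrs}
V. Kl\'asz, R. Marczinzik, A. Mellit, M. Rubey, C. Stump.
\newblock On the global dimension of Nakayama algebras.
\newblock {\em arXiv:2503.18415, 2025}.

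\bibitem[Mad05]{madsen}
D. Madsen.
\newblock Projective dimensions and Nakayama algebras.
\newblock {\em Fields Institute Communications 45, 247--265, 2005}.

\bibitem[MMZ20]{mmz}
D. O. Madsen, R. Marczinzik, G. Zaimi.
\newblock On the classification of higher Auslander algebras for Nakayama algebras.
\newblock {\em Journal of Algebra, 2020; arXiv:1910.04633}.

\bibitem[Mar16]{mar}
R. Marczinzik.
\newblock Upper bounds for the dominant dimension of Nakayama and related algebras.
\newblock {\em arXiv:1605.09634, 2016}.

\bibitem[Mar18]{marmon}
R. Marczinzik.
\newblock On monomial algebras having the double centraliser property.
\newblock {\em arXiv:1802.04175, 2018}.

\bibitem[M\"ul68]{mueller}
B. J. M\"uller.
\newblock The classification of algebras by dominant dimension.
\newblock {\em Canadian Journal of Mathematics 20, 398--409, 1968}.

\bibitem[Rin13]{rin13}
C. M. Ringel.
\newblock The Gorenstein projective modules for the Nakayama algebras. I.
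\newblock {\em Journal of Algebra 385, 241--261, 2013}.

\bibitem[Rin21a]{rin21}
C. M. Ringel.
\newblock The finitistic dimension of a Nakayama algebra.
\newblock {\em Journal of Algebra 576, 95--145, 2021}.

\bibitem[Rin21b]{rin22}
C. M. Ringel.
\newblock Linear Nakayama algebras which are higher Auslander algebras.
\newblock {\em arXiv:2104.13806, 2021}.

\bibitem[Sen20]{sen}
E. Sen.
\newblock Nakayama algebras which are higher Auslander algebras.
\newblock {\em arXiv:2009.03383, 2020}.

\bibitem[STZ24]{stz}
E. Sen, G. Todorov, S. Zhu.
\newblock Defect invariant Nakayama algebras.
\newblock {\em arXiv:2406.00254, 2024}.

\bibitem[She16]{shen17}
D. Shen.
\newblock A note on homological properties of Nakayama algebras.
\newblock {\em arXiv:1610.02615, 2016}.

\bibitem[She25]{shen25}
D. Shen.
\newblock The resolution quiver of Nakayama algebras which are minimal Auslander-Gorenstein.
\newblock {\em arXiv:2511.14180, 2025}.

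\end{thebibliography}

\end{document}
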